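\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\tv}{d_{\mathsf{TV}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}

\title{Left Sketches Are Optimal for Data Summarization\\ on Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way to summarize a matrix $A\in\R^{n\times d}$ in a turnstile stream is to store a left sketch $SA$, which allows a subspace chosen after the stream to be projected away. We prove the converse. Every one-pass algorithm with $s$ bits of memory that can project away $k$ directions, linear or not, can be replaced by a left sketch with at most $s/(k\log n)$ rows, at the price of an inverse-polynomial backward error. For $k=\Omega(d)$ this is tight up to a constant factor, so the space complexity of every such problem is $\Theta(d\log n)$ times the optimal number of rows. The theorem also applies, with no post-processing assumption, to problems about column spaces and volumes.

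We then determine how many rows some basic problems need. Estimating the maximum volume of $k$ rows within a factor $\alpha^k$ takes $\tilde\Theta(nk/\alpha^2+k^2)$ bits. The previous bounds were $\Omega(n/(k\alpha^2))$, and $\tilde O(ndk^2/\alpha^2)$ for the weaker factor $\alpha^kk!$. We also give one sketch with $\tilde O(k/\eps)$ rows whose row span contains a $(1+\eps)$-approximate $k$-dimensional subspace for any loss that is concave in the squared distance. This includes the $\ell_p$ losses for $p\le2$ and the Huber and Tukey losses, and it extends to projective clustering.
\end{abstract}

\section{Introduction}
Many questions about a large matrix $A\in\R^{n\times d}$ ask for a small object that represents its rows. Subspace approximation asks for a $k$-dimensional subspace close to the rows, projective clustering for a union of such subspaces, and volume maximization for $k$ rows that span the largest parallelepiped. Offline algorithms for these problems often work in rounds: they find some directions, project them away, and continue with the residual.

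In a turnstile stream, $A$ is given by a long sequence of additive updates to its entries, each seen once. The directions to be projected away become known only when the data is gone. Mahabadi, Razenshteyn, Woodruff and Zhou~\cite{MRWZ20} addressed this by storing a \emph{left sketch} $SA$, where $S$ is a random matrix with few rows. Since $(SA)P=S(AP)$, the sketch of any residual $AP$ can be formed after the stream. They built turnstile algorithms for all three problems on this identity.

A left sketch is a very special use of memory. It treats all columns alike and spends $d$ numbers on each measurement. A general linear sketch can combine entries of different columns at will, and a general algorithm need not be linear. This leaves two questions. Can some other kind of algorithm do better? And how many rows does each problem require?

\subsection{Our Contributions}
Our main result answers the first question. A \emph{problem} assigns a set of valid answers to each matrix. A \emph{left sketch} is a random pair $(S,\Dec)$ drawn independently of the input. It solves a problem with \emph{backward error} $\eta$ and probability $p$ if, for every $B$ with $\|B\|_F\le1/\eta$, with probability at least $p$ the output $\Dec(SB)$ is a valid answer for some $B'$ with $\|B'-B\|_F\le\eta$.

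\begin{theorem}\label{thm:main}
Let $1\le k<d\le n$, let $c\ge1$ be a constant, and consider any problem on $n\times(d-k)$ matrices. Suppose a one-pass turnstile algorithm with $s$ bits reads $A\in\R^{n\times d}$, then receives $P\in\R^{d\times(d-k)}$ with orthonormal columns, and solves the problem on $AP$ with probability $p$. Then a left sketch with at most
\[\frac{s}{k\log n}\]
rows solves the problem with backward error $n^{-c}$ and probability $p-n^{-c}$.

Conversely, a left sketch with $r$ rows, backward error $n^{-c}$ and probability $p$ gives such an algorithm with $O(rd\log n)$ bits, backward error $2n^{-c}$ and probability $p-n^{-c}$, whenever $\|AP\|_F\le n^c-1$. (See Section~\ref{sec:left}.)
\end{theorem}

When $k=\Omega(d)$ the two directions match, and sketch-and-solve is optimal up to a constant factor for every problem in this model. The proof simulates the algorithm's memory state in total variation distance, so it also covers sampling problems. Post-processing need not be part of the problem. One can instead append $k$ very long rows, which has a predictable effect on column spaces and on volumes (Corollary~\ref{cor:rows}).

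Earlier reductions turn streaming algorithms into \emph{general} linear sketches~\cite{LNW14,HLY19,JLY26}. The closest is that of Jiang, Liu and Yu~\cite{JLY26}, which gives $O(s/\log n)$ measurements for smooth problems on streams of polynomial length. A general measurement can require $d$ rows of a left sketch, so this yields $O(sd/\log n)$ rows. Theorem~\ref{thm:main} saves a factor of $kd$. A reduction from general to structured sketches also appears, for a particular graph problem, in the sparsification lower bound of~\cite{CCY26}.

\paragraph{Volume maximization.}
Let $\Vol_k(A)$ be the largest volume of a parallelepiped spanned by $k$ rows of $A$. The algorithm of~\cite{MRWZ20} achieves approximation $\alpha^kk!$ with $\tilde O(ndk^2/\alpha^2)$ bits. The same paper shows that estimating $\Vol_k(A)$ within $\alpha^k$ requires $\Omega(n/(k\alpha^2))$ bits. We settle the estimation problem up to logarithmic factors.

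\begin{theorem}\label{thm:vol}
For $k\le\min(d,n/2)$ and $2\le\alpha\le n$, the one-pass turnstile space complexity of estimating $\Vol_k(A)$ within a factor $\alpha^k$ is $\tilde\Theta(nk/\alpha^2+k^2)$. (See Theorems~\ref{thm:volub} and~\ref{thm:vollb}.)
\end{theorem}

\paragraph{Subspace approximation.}
For a loss $\rho$, the cost of a subspace $V$ is $\sum_i\rho(\mathrm{dist}(A_i,V)^2)$. We call $\rho:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, concave and nondecreasing, and $\rho(0)=0$. This includes $p$-th powers of distances for $0<p\le2$ and the Huber, Cauchy and Tukey losses. Offline algorithms for robust losses appear in~\cite{CW15b}. For the sum of distances, Levin, Sevekari and Woodruff~\cite{LSW18} gave a $(1+\eps)$-approximation on turnstile streams whose space has an unspecified polynomial dependence on $k/\eps$. For $p\in\{1,2\}$, \cite{MRWZ20} outputs $\poly(k/\eps)$ noisy rows with a $(1+\eps)$ guarantee in space $\poly(d,k,1/\eps,\log n)$.

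\begin{theorem}\label{thm:sa}
There is a random matrix $S$ with $O(k\eps^{-1}\log^4n)$ rows such that, for every $A$ and every admissible loss, with probability $0.9$ the row span of $SA$ contains a $(1+\eps)$-approximate subspace of dimension at most $k$. For $p$-th powers of distances with $1\le p\le2$, such a subspace can be found in one pass with $\tilde O(dk/\eps)+\poly(k,1/\eps,\log n)$ bits. (See Theorems~\ref{thm:span} and~\ref{thm:lp}.)
\end{theorem}

The term $dk/\eps$ is necessary already for $p=2$~\cite{BWZ16}.

\paragraph{Projective clustering.}
For $m$ subspaces of dimension $k$ and $p\in\{1,2\}$, \cite{MRWZ20} finds $\poly(k,m,1/\eps)$ noisy rows whose span contains a $(1+\eps)$-approximate solution. Our sketch gives such a span with $\tilde O(km/\eps)$ rows and $\tilde O(dkm/\eps)$ bits, for every admissible loss (Corollary~\ref{cor:pc}).

All of these results concern space, and we make no claim about decoding time. Unlike those of~\cite{MRWZ20}, our algorithms return values and subspaces, not noisy rows of $A$.

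\subsection{Techniques}
\paragraph{Invisible shifts.}
We feed the algorithm many blocks of Gaussian updates and cancel them at the end. Given the memory states between blocks, the blocks are independent. Their sum is then almost invariant under all shifts orthogonal to a subspace $\cL$ of dimension $s/\log n$. The plan follows~\cite{HLY19,JLY26}. We give a short proof of the form we need, using an entropy argument in the style of~\cite{BDKY15}.

\paragraph{Masks.}
This is the main new step. If the column span of $U\in\R^{d\times k}$ is going to be projected away, we may add a large random \emph{mask} $ZU^\top$ to the input. A mask has only $nk$ degrees of freedom, but for random $U$ it hides much more. The masks orthogonal to $\cL$ form a space of codimension at most $\dim\cL$. So some column of $Z$ is subject to only $(\dim\cL)/k$ constraints, and these will be the rows of $S$. Differentiating with respect to the corresponding column of $U$ shows that \emph{every} matrix annihilated by $S$ is equivalent to a mask modulo $\cL^\perp$. The differentiation is a quantitative form of Flanders' argument for spaces of matrices of bounded rank~\cite{Fla62}.

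\paragraph{Applications.}
A concave loss is bounded above by a weighted least squares objective, whose weights are unknown during the stream. We show that a multi-level subsampling sketch, of the kind used in~\cite{IW05,CW15a}, can be reweighted afterwards to match these weights exactly in expectation. Rows of high leverage are first downweighted, an idea taken from~\cite{CLMMPS15}. For volume maximization, a plain CountSketch~\cite{CCF04} already preserves the optimum up to the required factor.

\paragraph{Volume maximization lower bound.}
We hide $k$ long rows among short ones. The long rows either have full rank or are close to a subspace of small dimension. We match moments so that a left sketch cannot tell which. Moment matching of this kind is classical in statistics~\cite{WY19}, and Yang~\cite{Yan26} used it to prove near-quadratic sketching bounds for Schatten norms. Theorem~\ref{thm:main} reduces our analysis to a calculation with one Gaussian covariance matrix.

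\paragraph{Paper Organization.}
Sections~\ref{sec:lin} and~\ref{sec:left} prove the main theorem. Section~\ref{sec:apps} contains the algorithms, and Section~\ref{sec:lb} the lower bound for volume maximization.

\subsection{Preliminaries}
We assume that $d\le n$ and that $n$ is sufficiently large. The symbol $\log$ denotes the binary logarithm, and $\tilde O,\tilde\Theta$ hide powers of $\log n$. We write $A_i$ for row $i$ of $A$ and give matrices the Frobenius inner product. A \emph{standard Gaussian} matrix has independent $N(0,1)$ entries. We use the usual bounds on its extreme singular values~\cite{Ver12}.

A stream has at most $n^C$ updates. Each adds to one entry a multiple of $n^{-C}$ of absolute value at most $n^C$. Up to scaling, this is the integer model of~\cite{MRWZ20}. Our algorithms work for every constant $C$. When we assume that an algorithm exists, it must work for a sufficiently large constant $C$.

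An algorithm with $s$ bits is a distribution over deterministic machines with $2^s$ states, whose transitions may depend on the position in the stream. Random bits are therefore not charged. This strengthens the lower bounds. Our upper bounds are linear sketches, for which Newman's argument non-uniformly reduces the randomness to $O(\log n)$ bits. A \emph{configuration} consists of the random coins and the current state.

\section{From Streaming Algorithms to Linear Sketches}\label{sec:lin}
For $Y\in\R^{n\times d}$, let $[Y]$ be the block of $N=nd$ updates that adds $Y$, with entries rounded to multiples of $n^{-C_0}$ and clipped to $[-n^{C_0},n^{C_0}]$. Let $X_1,\dots,X_K$ have independent $N(0,T^2)$ entries, let $G$ have independent $N(0,\eta^2)$ entries, and put $W=X_1+\dots+X_K+G$. We use the stream
\[\sigma(Y)=[X_1],\dots,[X_K],[Y-W].\]
Let $\tau$ consist of the algorithm's coins and its states after each of the first $K$ blocks. The final configuration is a function of $\tau$ and $Y-W$.

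\begin{lemma}\label{lem:shift}
Let $1/\delta$, $1/\eta$ and $R$ be at most $\poly(n)$. There are $K,T=\poly(n)$, independent of $C_0$, such that the following holds for every algorithm with $s$ bits. With probability at least $1-\delta$ over $\tau$, there is a subspace $\cL\subseteq\R^{n\times d}$ of dimension at most $s/\log n$ such that, conditioned on $\tau$,
\[\tv(W,W+\Delta)\le\delta\qquad\text{for all }\Delta\perp\cL\text{ with }\|\Delta\|_F\le R.\]
\end{lemma}
\begin{proof}
Set $T=2R/\delta$ and define $\eps$ by $4\sqrt{N\eps}=\delta/(4n)$. Given $\tau$, the blocks $X_j$ and $G$ are independent. Hence, in nats,
\[\sum_{j}I(X_j;W\mid\tau)\le I(X_1,\dots,X_K;W\mid\tau)\le\frac N2\ln\Big(1+\frac{KT^2}{\eta^2}\Big).\]
For a large enough polynomial $K$, some $j$ has $I(X_j;W\mid\tau)\le\eps\delta^3/16$. Fix this $j$. With probability at least $1-\delta$, the value of $\tau$ has two properties.
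\begin{enumerate}
\item[(i)] The mutual information $\iota$ between $X_j$ and $W$, given this value, is at most $\eps\delta^2/8$.
\item[(ii)] The state after block $j$ had probability at least $\delta2^{-s-1}$ given the coins and the earlier states. So the conditional law $\mu$ of $X_j$ is at most $2^{s+1}/\delta$ times its original Gaussian law.
\end{enumerate}
Fix such a $\tau$. Let $\hat\mu(\xi)=\E_{X\sim\mu}e^{i\ip\xi X}$ and $\Xi=\{\xi:|\hat\mu(\xi)|\ge1-\eps\}$. Choose a maximal sequence $\xi_1,\dots,\xi_m\in\Xi$ in which each element is at distance more than $1/T$ from the span of the earlier ones. Let $\cL$ be its span. Then all of $\Xi$ is within $1/T$ of $\cL$.

\emph{Dimension.} Let $\phi_a=\arg\hat\mu(\xi_a)$. With $\mu$-probability at least $1/2$ we have $\sum_a(1-\cos(\ip{\xi_a}X-\phi_a))\le2N\eps$. In that case every $\ip{\xi_a}X$ is within $\pi\sqrt{N\eps}$ of $\phi_a+2\pi\mathbb Z$. Under the Gaussian law, $\ip{\xi_a}X$ given the earlier inner products is normal with variance above $1$. Its density modulo $2\pi$ is then at most $\frac1{2\pi}+\frac1{\sqrt{2\pi}}<0.56$. So the event has Gaussian probability at most $(4\sqrt{N\eps})^m$, and (ii) gives
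\[\frac12\le\frac{2^{s+1}}\delta\Big(\frac\delta{4n}\Big)^m.\]
If $m\ge1$, this implies $n^m\le2^s$.

\emph{Invariance.} Let $f$ and $g$ be the conditional densities of $W-X_j$ and $W$. Put $h=\sqrt f$ and $h_x=h(\cdot-x)$. By Plancherel's theorem, $|\hat h|^2$ defines a probability measure $\nu$ on frequencies. Relative entropy dominates the squared $L^2$ distance between square roots of densities, and the mean minimizes expected squared distance. Therefore
\[\iota\ \ge\ \E_{X\sim\mu}\|h_X-\sqrt g\|_2^2\ \ge\ \E\|h_X-\E h_X\|_2^2\ =\ \int(1-|\hat\mu|^2)\,d\nu\ \ge\ \eps\,\nu(\Xi^c).\]
For $\Delta\perp\cL$ with $\|\Delta\|_F\le R$ and $\xi\in\Xi$, we have $|\ip\xi\Delta|\le R/T$. Adding the independent matrix $X_j$ cannot increase total variation distance, so
\[\tv(W,W+\Delta)^2\le\|h-h_\Delta\|_2^2=\int|1-e^{i\ip\xi\Delta}|^2d\nu\le\frac{4\iota}\eps+\frac{R^2}{T^2}\le\delta^2.\qedhere\]
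\end{proof}

\section{From Linear Sketches to Left Sketches}\label{sec:left}
\subsection{Random Masks}
\begin{lemma}\label{lem:mask}
Let $\cL\subseteq\R^{n\times d}$ have dimension $m$, let $k\le d$, and let $U\in\R^{d\times k}$ have independent entries uniform in $[-1,1]$. With probability at least $1-\delta$, there is a subspace $V\subseteq\R^n$ of dimension at most $m/k$ such that every $\Delta\in\R^{n\times d}$ with columns orthogonal to $V$ can be written as
\[\Delta=\Delta_0+ZU^\top,\qquad\Delta_0\perp\cL,\qquad\|Z\|_F\le\frac{4n^{10}}\delta\|\Delta\|_F.\]
\end{lemma}
\begin{proof}
Assume $m\ge1$, and let $L:\R^{n\times d}\to\R^m$ be a linear map with kernel $\cL^\perp$. Define $\Phi_U:\R^{n\times k}\to\R^m$ by $\Phi_U(Z)=L(ZU^\top)$. Let $\Pi_U$ be the orthogonal projection onto $(\ker\Phi_U)^\perp$, which has rank at most $m$. Write $\partial_{aj}$ for the derivative with respect to $U_{aj}$.

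\emph{The derivatives of $\Pi_U$ are bounded.} The matrix of $\Phi_U$ is linear in $U$. Let $\Psi_U$ be a maximal set of its rows that are independent for generic $U$. Outside the zero set of a nonzero polynomial, $\Pi_U=\Psi_U^\top(\Psi_U\Psi_U^\top)^{-1}\Psi_U$. As a function of one entry of $U$, each entry of $\Pi_U$ is thus a ratio of polynomials of degree at most $2m$, with values in $[-1,1]$. Unless it is constant, it takes each value at most $2m$ times, so its total variation is at most $4m$. Its derivative therefore has expected absolute value at most $2m$. By Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq:der}
\sum_{a,j}\|\partial_{aj}\Pi_U\|\le2m\cdot dk\cdot(nk)^2/\delta\le2n^8/\delta.
\end{equation}

\emph{The choice of $V$.} View $\R^{n\times k}$ as the direct sum of its $k$ columns. The $k$ diagonal blocks of $\Pi_U$ are $n\times n$ positive semidefinite matrices of total trace at most $m$. So one of them, say the $j$-th block $D$, has trace at most $m/k$. Let $V$ be spanned by the eigenvectors of $D$ with eigenvalue greater than $m/(m+1)$. Then $k\dim V<m+1$, which means $\dim V\le m/k$.

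\emph{The decomposition.} Let $v\perp V$. There is a vector $w$ with $(I-D)w=v$ and $\|w\|\le(m+1)\|v\|$. Let $Y_v\in\R^{n\times k}$ have $w$ as its $j$-th column and zeros elsewhere. Then the $j$-th column of $(I-\Pi_U)Y_v$ is $v$.

Hold $Y_v$ fixed and differentiate the identity $\Phi_U((I-\Pi_U)Y_v)=0$ with respect to $U_{aj}$. The map $\partial_{aj}\Phi_U$ sends $Z$ to $L(Ze_je_a^\top)$. We obtain
\[L(ve_a^\top)=\Phi_U\big((\partial_{aj}\Pi_U)Y_v\big)\qquad\text{for every }a\in[d].\]
If $\Delta$ has columns $v_1,\dots,v_d\perp V$, put $Z=\sum_a(\partial_{aj}\Pi_U)Y_{v_a}$. Then $L(\Delta-ZU^\top)=0$. The bound on $\|Z\|_F$ follows from \eqref{eq:der} and $m+1\le2n^2$.
\end{proof}

\subsection{The Simulation}
\begin{theorem}\label{thm:sim}
For every $c\ge1$ there is $C_0$ such that the following holds. Let $U$ be as in Lemma~\ref{lem:mask}. To every $B\in\R^{n\times d}$ with $\|B\|_F\le n^c$, which may depend on $U$, we can associate a random stream with parameter $C_0$, independent of any algorithm, with two properties.
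\begin{enumerate}
\item With probability at least $1-n^{-c}$, the final matrix is $B+ZU^\top+E$, where $\|ZU^\top\|_F\le n^{C_0}$ and $\|E\|_F\le n^{-c}$.
\item For every algorithm with $s$ bits there is a pair $(S,\Dec)$, drawn jointly with $U$ and without reference to $B$, such that $S$ has at most $s/(k\log n)$ orthonormal rows and
\[\tv\big((U,\Dec(SB)),\ (U,\text{final configuration})\big)\le n^{-c}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\delta=n^{-c}/10$, $\eta=\delta/n^2$, $\Gamma=4n^{10}/\delta$ and $R=n^c(1+n\Gamma)$. Take $K,T$ from Lemma~\ref{lem:shift}. Let $Z\in\R^{n\times k}$ have independent Gaussian entries of standard deviation $\Gamma n^c/\delta$. The stream is $\sigma(B+ZU^\top)$.

All these parameters are fixed polynomials in $n$. For large $C_0$, clipping is exponentially unlikely and the total rounding error is at most $\delta$. Also $\|G\|_F\le\delta$ except with exponentially small probability. This proves the first property.

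To draw the sketch, draw $\tau$ and $U$, which are independent. With probability at least $1-2\delta$, Lemma~\ref{lem:shift} gives $\cL$ and Lemma~\ref{lem:mask} then gives $V$. Let the rows of $S$ be an orthonormal basis of $V$. If either lemma fails, let $S$ be empty. Given $SB$, the decoder forms $B'=S^\top SB$, samples $Z$, and samples $W$ from its law given $\tau$. It then runs the algorithm from the last state in $\tau$ on the block $[B'+ZU^\top-W]$.

The columns of $\Delta=B-B'$ are orthogonal to $V$, and $\|\Delta\|_F\le n^c$. So $\Delta=\Delta_0+Z_0U^\top$ with $\Delta_0\perp\cL$, $\|Z_0\|_F\le\Gamma n^c$ and $\|\Delta_0\|_F\le R$. The true last block is therefore given by
\[B+ZU^\top-W=B'+(Z+Z_0)U^\top-(W-\Delta_0).\]
Given $\tau$ and $U$, the matrices $Z$ and $W$ are independent, and each of the two shifts changes the law by at most $\delta$. The total error is at most $4\delta$.
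\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the columns of $P$ be an orthonormal basis of the orthogonal complement of the column span of $U$. For $B\in\R^{n\times(d-k)}$, apply Theorem~\ref{thm:sim} with $c+1$ to $BP^\top$. The sketch of this matrix is $(SB)P^\top$. The final matrix $A$ satisfies $AP=B+EP$. The stream and $P$ are independent of the algorithm's coins, so its answer is valid for $B+EP$ with probability $p$. The decoder samples the final configuration, supplies $P$, and returns the answer.

For the converse, we may assume that $S$ has orthonormal rows. Store $\tilde SA$, where $\tilde S$ is $S$ rounded to $O(\log n)$ bits. Return $\Dec(\tilde SAP+n^{-c-2}G')$ for a standard Gaussian $G'$. For fine enough rounding, the argument of $\Dec$ is within total variation distance $n^{-c-1}$ of $S(AP+n^{-c-2}G)$, where $G$ is standard Gaussian. Finally, $\|n^{-c-2}G\|_F\le n^{-c}$ except with exponentially small probability.
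\end{proof}

The next statement assumes nothing about the algorithm. Right multiplication by an invertible matrix preserves the column space and scales all $d\times d$ minors by the same factor. The corollary therefore applies directly to problems defined by either.

\begin{corollary}\label{cor:rows}
Let $1\le k<d\le n$, let $c\ge1$, and consider any algorithm with $s$ bits for $(n+k)\times d$ matrices. There is a left sketch with at most $s/(k\log n)$ rows, drawn together with an invertible $M\in\R^{d\times d}$, with the following property. For every $B\in\R^{n\times(d-k)}$ with $\|B\|_F\le n^c$, the pair $(M,\Dec(SB))$ is within total variation distance $n^{-c}$ of $M$ and the algorithm's output on a random stream independent of its coins. With probability at least $1-n^{-c}$, the final matrix of this stream is
\[\big(\diag(B,I_k)+E\big)M\qquad\text{with }\|E\|_F\le n^{-c}.\]
\end{corollary}
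\begin{proof}
Apply Theorem~\ref{thm:sim} with $c+1$ to $BP^\top$ on the first $n$ rows, with $P$ as above. Let the columns of $Q$ be an orthonormal basis of the column span of $U$, and put $\Omega=n^{C_0+c+1}$. Continue the stream by writing $\Omega Q^\top$, finely rounded, into the last $k$ rows. The decoder can do the same. Let $M^{-1}=[\,P\ \ Q/\Omega\,]$. The final matrix times $M^{-1}$ equals $\diag(B,I_k)$ up to three errors: the error in Theorem~\ref{thm:sim}, the rounding error, and the block $ZU^\top Q/\Omega$. Each has norm at most $n^{-c-1}$.
\end{proof}

\section{Applications}\label{sec:apps}
We now give left sketches of nearly optimal size for specific problems.

\subsection{Subspace Approximation}
Let $S$ consist of levels $a=0,\dots,\lfloor\log n\rfloor$, each with $R=C_1k\eps^{-1}\log^3n$ rows, where $C_1$ is a large constant. All entries are independent. An entry in level $a$ is a random sign with probability $p_a=2^{-a-1}$, and is zero otherwise. If $R>n$, we use $S=I$ instead, for which the next theorem follows by projecting $X_0$ onto the row span of $A$. Write $\cost(M)=\sum_i\rho(\|M_i\|^2)$.

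\begin{theorem}\label{thm:span}
Fix an admissible $\rho$, a number $0<\eps<1$, and matrices $A\in\R^{n\times d}$, $F\in\R^{n\times k}$ and $X_0\in\R^{k\times d}$. With probability at least $0.9$, there is $X\in\R^{k\times d}$ with rows in the row span of $SA$ such that
\[\cost(A-FX)\le(1+O(\eps))\cost(A-FX_0).\]
\end{theorem}
\begin{proof}
Let $E=A-FX_0$. We may assume $\rho\not\equiv0$. Replace $\rho(y)$ by the larger concave function $\zeta y+\zeta^{-1}\int_y^{y+\zeta}\rho$. It is positive, unbounded and continuously differentiable, with positive derivative. For small $\zeta>0$ this increases $\cost(E)$ by a factor of at most $1+\eps$, unless $E=0$. In that case the matrix $X$ constructed below has zero residual. Let $\OPT=\cost(E)$ for the new $\rho$.

\emph{Weights.} For $t\in\R_{\ge0}^n$, put $w_i=\rho'(t_i)$ and $W=\diag(w)$. Let the columns of $Q$ be an orthonormal basis of the column span of $W^{1/2}F$, and let $\theta_i=\|Q_i\|^2$ be its leverage scores. They depend continuously on $t$, and $\sum_i\theta_i\le k$. By Brouwer's theorem on the box $\prod_i[\|E_i\|^2,\rho^{-1}(\OPT)]$, we can choose $t$ so that
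\[\rho(t_i)=\max\big\{\rho(\|E_i\|^2),\ \eps\,\OPT\,\theta_i/k\big\}\qquad\text{for all }i.\]
Then $\sum_i\rho(t_i)\le(1+\eps)\OPT$. Order the rows so that $t_1\ge t_2\ge\cdots$, and hence $w_1\le w_2\le\cdots$. We have $\rho(t_i)\le2\OPT/i$, and concavity gives $w_it_i\le\rho(t_i)$. So
\begin{equation}\label{eq:rank}
\theta_i\le\frac{4kp_a}\eps\quad\text{and}\quad w_i\|E_i\|^2\le4p_a\OPT\qquad\text{whenever }i\ge2^a.
\end{equation}
By concavity, it suffices to find $X$ with
\begin{equation}\label{eq:goal}
\|W^{1/2}(A-FX)\|_F^2\le\|W^{1/2}E\|_F^2+\eps\,\OPT,
\end{equation}
since then $\cost(A-FX)\le\sum_i\big(\rho(t_i)+w_i(\|(A-FX)_i\|^2-t_i)\big)\le(1+2\eps)\OPT$.

\emph{Reweighting the sketch.} Put $w_0=0$. Give a row $x$ of $S$ in level $a$ the weight
\[\omega(x)=\sum_{2^a\le j<2^{a+1},\ j\le n}(w_j-w_{j-1})\,\frac{\mathbf 1[x_1=\dots=x_{j-1}=0]}{p_a(1-p_a)^{j-1}}.\]
The $j$-th term contributes $(w_j-w_{j-1})\diag(\mathbf 1[i\ge j])$ to $\E[\omega(x)x^\top x]$. So if we put $y=\sqrt{\omega(x)}\,xW^{-1/2}$ and let $H=\frac1R\sum y^\top y$, summed over all rows of $S$, then $\E H=I$.

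Let $b_i=\mathbf 1[x_i\ne0,\ i\ge2^a]$. Since $(1-p_a)^{j-1}\ge1/4$, we have $\omega(x)\le4w_i/p_a$ for every $i$ in the support of $x$. Also $\omega(x)=0$ if the support contains an index below $2^a$. Thus
\begin{equation}\label{eq:y}
y_i^2\le4b_i/p_a,
\end{equation}
and given the support, the signs of the $y_i$ are independent and uniform.

Let $X$ be the minimum-norm minimizer of $\sum_x\omega(x)\|x(A-FX)\|^2$. Its rows lie in the row span of $SA$. Write $W^{1/2}E=Q\Delta+E^\perp$ with $Q^\top E^\perp=0$. If $Q^\top HQ$ is invertible, the normal equations give
\[W^{1/2}(A-FX)=E^\perp-QZ,\qquad Z=(Q^\top HQ)^{-1}Q^\top HE^\perp.\]
So \eqref{eq:goal} is the statement $\|Z\|_F^2\le\|\Delta\|_F^2+\eps\,\OPT$.

\emph{The inverse.} By \eqref{eq:rank} and Bernstein's inequality, $\sum_ib_i\theta_i=O(kp_a\eps^{-1}\log n)$ except with probability $n^{-10}$. Given the support, $\|yQ\|^2=O(\log n)\sum_iy_i^2\theta_i$ except with probability $n^{-10}$. By \eqref{eq:y}, outside these events $\|yQ\|^2=O(k\eps^{-1}\log^2n)$. We always have $\|y\|^2\le8n^2$, so dropping the exceptional terms changes $\E\,Q^\top HQ=I$ by $o(1)$. The matrix Chernoff bound~\cite{Tro12} says that a sum of independent positive semidefinite $k\times k$ matrices of norm at most $\gamma$, with expectation at least $0.9I$, is at least $I/2$ except with probability $ke^{-\Omega(1/\gamma)}$. Here $\gamma=O(1/(C_1\log n))$. So $Q^\top HQ\succeq I/2$ with probability $0.99$.

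\emph{The variance.} Take fourth moments over the signs and use \eqref{eq:y}. For a row in level $a$,
\[\E\,\|yQ\|^2\|yE^\perp\|^2\le\frac{48}{p_a^2}\,\E\Big(\sum_ib_i\theta_i\Big)\Big(\sum_ib_i\|E_i^\perp\|^2\Big)\le48\Big(k\|E^\perp\|_F^2+\frac1{p_a}\sum_{i\ge2^a}\theta_i\|E_i^\perp\|^2\Big).\]
We have $\|E^\perp\|_F^2\le2\OPT$ and $\|E_i^\perp\|^2\le2w_i\|E_i\|^2+2\|Q_i\Delta\|^2$. By \eqref{eq:rank}, the right side is $O(k\,\OPT+k\|\Delta\|_F^2/\eps)$. The matrix $Q^\top HE^\perp$ is a sum of independent terms and has mean zero. Hence
\[\E\|Q^\top HE^\perp\|_F^2=O\Big(\frac{k\log n}{\eps R}\Big)\big(\eps\,\OPT+\|\Delta\|_F^2\big).\]
Markov's inequality gives the required bound on $Z$.
\end{proof}

Let the rows of $X_0$ be an orthonormal basis of an optimal subspace, and take $F=AX_0^\top$. The distance from $A_i$ to the row span of $X$ is at most $\|A_i-F_iX\|$. This proves the first part of Theorem~\ref{thm:sa}. For the second part we select a subspace inside the span using standard tools.

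\begin{theorem}\label{thm:lp}
For $1\le p\le2$, a one-pass algorithm with $O(dk\eps^{-1}\log^5n)+\poly(k,1/\eps,\log n)$ bits outputs, with probability $2/3$, a $k$-dimensional subspace whose sum of $p$-th powers of distances is within $1+\eps$ of the optimum.
\end{theorem}
\begin{proof}
Store $SA$, and let $\mathcal V$ be its row span. Let $G\in\R^{d\times t}$ be a normalized random sign matrix with $t=\poly(k,1/\eps,\log n)$. With high probability, $G$ preserves lengths within $1\pm\eps$ on each of the $n$ spaces spanned by $\mathcal V$ and one row $A_i$. Then $\mathrm{dist}(A_iG,VG)=(1\pm O(\eps))\,\mathrm{dist}(A_i,V)$ for all $i$ and all $V\subseteq\mathcal V$.

Also store $TAG$, where $T$ has $m=O(t\eps^{-2}\log n)$ rows of independent $p$-stable entries, rounded to $O(\log n)$ bits. If $m>n$, store $AG$ itself. For fixed $y$, the normalized median of the $|(Ty)_j|$ is $(1\pm\eps)\|y\|_p$ except with probability $2e^{-\Omega(\eps^2m)}$~\cite{Ind06}. With probability $0.99$ all entries of $T$ are at most $\poly(n)$, and then the median is $\poly(n)$-Lipschitz in $y$. A net of size $n^{O(t)}$ extends the guarantee to the whole column span of $AG$.

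Let $P$ be the projection orthogonal to $VG$, and let $g\in\R^t$ be standard Gaussian. Then
\[\sum_i\|A_iGP\|^p=\E\|AGPg\|_p^p\,/\,\E|g_1|^p.\]
We can therefore evaluate every $V\subseteq\mathcal V$ of dimension at most $k$ within $1\pm O(\eps)$. Output the best one, extended to dimension $k$, and rescale $\eps$.
\end{proof}

\subsection{Projective Clustering}
\begin{corollary}\label{cor:pc}
Use the sketch above with $km$ in place of $k$. For every $A$ and every admissible loss, with probability $0.9$ the row span of $SA$ contains $m$ subspaces of dimension at most $k$ whose union is a $(1+O(\eps))$-approximate projective clustering.
\end{corollary}
\begin{proof}
Form $X_0$ by stacking bases of the $m$ optimal subspaces. Let $F_i$ hold the coordinates of the point of their union closest to $A_i$, so that $F_i$ is supported on one block. Apply Theorem~\ref{thm:span} and take the spans of the $m$ blocks of $X$.
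\end{proof}

\subsection{Volume Maximization}
\begin{theorem}\label{thm:volub}
For $\alpha\ge2$, a one-pass algorithm with $O(k(k+n/\alpha^2)\log^4n)$ bits estimates $\Vol_k(A)$ within a factor $\alpha^k$ with probability $2/3$.
\end{theorem}
\begin{proof}
As in~\cite{MRWZ20}, we first reduce the dimension. A normalized random sign matrix $G$ with $O(k\log n)$ columns preserves lengths within $1\pm0.1$ on the span of every $k$ rows, with high probability. So $A'=AG$ has $0.9^k\Vol_k(A)\le\Vol_k(A')\le1.1^k\Vol_k(A)$. Let $C_2$ be a large constant and put $b=\alpha^2/(C_2\log n)$. If $b<\log n$, store $A'$.

Otherwise store $SA'$, where $S$ consists of $\ell=\Theta(\log n)$ independent CountSketch tables. Each table hashes the rows into $R=\max(2k,\lceil n/b\rceil)$ buckets and adds them with random signs. With high probability, all buckets contain at most $8b$ rows. We show that with probability $0.9$,
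\[\Vol_k(A')\le\Vol_k(SA')\le O(b\log n)^{k/2}\Vol_k(A'),\]
which proves the theorem. Both inequalities use the fact that volume is a Euclidean seminorm in each vector when the others are fixed.

For the first, let $J$ index $k$ optimal rows. With high probability, each $j\in J$ is the only element of $J$ in its bucket in at least $\ell/4$ tables. Fix the hash functions and the signs of all rows outside $J$. Replace the rows of $J$ one at a time. A bucket that isolates $j$ holds $v\pm A'_j$, where $v$ is fixed and the sign is fresh. For at least one of the two signs, replacing $A'_j$ by this vector does not decrease the volume. So a suitable bucket exists except with probability $2^{-\ell/4}$.

For the second, fix the hash functions and $k$ distinct buckets. Their signs are independent. For $q\ge2$ and a Euclidean seminorm, Khintchine's inequality gives
\[\E\Big\|\sum_{i\le u}\pm v_i\Big\|^q\le q^{q/2}\Big(\sum_{i\le u}\|v_i\|^2\Big)^{q/2}\le(qu)^{q/2}\cdot\frac1u\sum_{i\le u}\|v_i\|^q.\]
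Applying this to each bucket in turn bounds the $q$-th moment of their volume by $(8bq)^{qk/2}\Vol_k(A')^q$. So the volume exceeds $(32bq)^{k/2}\Vol_k(A')$ with probability at most $2^{-qk}$. Take $q=\log(100\ell R)$ and a union bound over the at most $(\ell R)^k$ choices of buckets.
\end{proof}

\section{Volume Maximization Lower Bounds}\label{sec:lb}
\begin{theorem}\label{thm:vollb}
Let $k\le\min(d,n/2)$ and $2\le\alpha\le n$. A one-pass algorithm that estimates $\Vol_k(A)$ within a factor $\alpha^k$ with probability $2/3$ uses $\Omega\big(k(k+n/\alpha^2)/\log^{10}n\big)$ bits.
\end{theorem}

For $k<\log^3n$ this follows from the $\Omega(n/(k\alpha^2))$ bound of~\cite{MRWZ20}, so assume $k\ge\log^3n$. By halving $n$ and padding with zeros, it suffices to treat $(n+h)\times k$ inputs, where $k\le n$, $\alpha\le2n$ and $h=\lfloor k/\log n\rfloor$. Put
\[t=k-h,\qquad t_0=\lceil t/\log n\rceil,\qquad\beta=2^{25}\alpha,\qquad q=\lceil6\log n\rceil,\qquad L=1+4q^2\log n.\]

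\subsection{The Hard Distributions}
\begin{lemma}\label{lem:mom}
There are distributions $\nu_{\rm yes}$ on $[1,L]$ and $\nu_{\rm no}$ on $[0,L]$ with the same first $q$ moments, such that $\nu_{\rm no}(\{0\})\ge1-1/(2\log n)$.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_q$ be the extremal points of the Chebyshev polynomial $T_q$, mapped affinely to $[1,L]$. Lagrange interpolation gives coefficients $c_j$ with $f(0)=\sum_jc_jf(x_j)$ for all polynomials $f$ of degree at most $q$. They sum to $1$ and alternate in sign. Hence
\[\sum_j|c_j|=T_q\Big(1+\frac2{L-1}\Big)\le\cosh\frac{2q}{\sqrt{L-1}}\le1+\frac1{\log n}.\]
So their negative parts satisfy $\sum_jc_j^-\le1/(2\log n)$. Normalize the measures $\sum_jc_j^+\delta_{x_j}$ and $\delta_0+\sum_jc_j^-\delta_{x_j}$, which have the same mass.
\end{proof}

Let $\lambda_i=1$ for $i\le t_0$. Draw $\lambda_{t_0+1},\dots,\lambda_t$ independently from $\nu_{\rm yes}$ in the YES case, and from $\nu_{\rm no}$ in the NO case. Let $J\subseteq[n]$ be a random set of size $t$. Let $g_1,\dots,g_t\in\R^n$ be standard Gaussian on $J$ and zero elsewhere. Let $z_1,\dots,z_t\in\R^t$ and $G\in\R^{n\times t}$ be standard Gaussian. Define
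\[B=\frac1{\sqrt t}\Big(G+\frac\beta{\sqrt t}\sum_{i=1}^t\sqrt{\lambda_i}\,g_iz_i^\top\Big).\]
Since $\E\|B\|_F^2\le n+\beta^2Lt$, we have $\|B\|_F\le n^2$ with probability $1-o(1)$.

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, for all $E$ with $\|E\|_F\le n^{-4}$, the quantity $\Vol_k(\diag(B,I_h)+E)$ is greater than $\alpha^k2^{8k}$ in the YES case and at most $2^{8k}$ in the NO case.
\end{lemma}
\begin{proof}
In the YES case, let $G_1$ be the $t\times t$ matrix formed by the $g_i$ on $J$. The rows of $B$ in $J$ form a matrix $B_J=\Sigma^{1/2}G_2/\sqrt t$, where $G_2$ is standard Gaussian and $\Sigma\succeq I+\beta^2G_1G_1^\top/t$. With probability $1-o(1)$, both $G_1/\sqrt t$ and $G_2/\sqrt t$ have determinant at least $4^{-t}$ in absolute value, and $\sigma_{\min}(G_2/\sqrt t)\ge n^{-2}$. Then $|\det B_J|\ge(\beta/16)^t$. Adding $E$ decreases $|\det\diag(B_J,I_h)|$ by a factor no smaller than $(1-n^{-2})^k\ge1/2$. Finally, $\frac12(\beta/16)^t>\alpha^k2^{8k}$, because $\alpha^h\le4^k$ and $k\le2t$.

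In the NO case, with probability $1-o(1)$, at most $3t/\log n$ of the $\lambda_i$ are nonzero and all rows of $G/\sqrt t$ have norm at most $2$. Shrink the span of the corresponding $z_i$ by a factor $n^2$. This divides all $k\times k$ minors by at most $2^{6t}$, and leaves every row with norm at most $4$. Hadamard's inequality gives the bound.
\end{proof}

\subsection{Indistinguishability}
\begin{lemma}\label{lem:ind}
If $S$ has $r\le\max(t,n/\beta^2)/(100\log^{10}n)$ orthonormal rows, then the laws of $SB$ in the two cases are within total variation distance $0.01+o(1)$.
\end{lemma}
\begin{proof}
Let $S_J$ consist of the columns of $S$ in $J$. Then $\Gamma=S_JS_J^\top$ is the covariance of each $Sg_i$. Let $\gamma_j$ be its eigenvalues, and put $D=\sum_j\min(1,\beta^2\gamma_j)$. We have $D\le\min(r,\beta^2\tr\Gamma)$ and $\E\tr\Gamma=rt/n$. So $D\le t/\log^{10}n$ with probability $0.99$. Fix such a $J$.

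\emph{The first $t_0$ terms act as noise.} Let $\Gamma_b$ be the part of $\Gamma$ with eigenvalues above $\beta^{-2}$, which has rank at most $D$. Write $x\in\R^r$ as $x_b+x_s$, where $x_b$ is its projection onto the range of $\Gamma_b$. The vectors $S_J^\top x_b$ lie in a fixed subspace of dimension at most $D=o(t_0)$. With probability $1-o(1)$, the $t_0\times t$ matrix formed by $g_1,\dots,g_{t_0}$ has norm at most $3\sqrt t$, and has least singular value at least $\sqrt{t_0}/2$ on that subspace. Fix such vectors. Using $(u+v)^2\ge u^2/2-v^2$, we get
\[\frac{\beta^2}t\sum_{i\le t_0}\ip{Sg_i}x^2\ge\frac{\beta^2}{8\log n}\,x^\top\Gamma_bx-9\|x\|^2.\]
Keeping one tenth of this nonnegative sum shows that
\begin{equation}\label{eq:noise}
I+\frac{\beta^2}t\sum_{i\le t_0}(Sg_i)(Sg_i)^\top\succeq\frac{I+\beta^2\Gamma_b}{80\log n}.
\end{equation}

\emph{One hybrid step.} We change the law of $\lambda_i$ from $\nu_{\rm yes}$ to $\nu_{\rm no}$, for one $i>t_0$ at a time. Condition on $\lambda_j$ and $g_j$ for all $j\ne i$, and put $C=I+\frac{\beta^2}t\sum_{j\ne i}\lambda_j(Sg_j)(Sg_j)^\top$. Then $\sqrt t\,C^{-1/2}SB$ is distributed as
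\[N+\sqrt{\lambda_i}\,yz^\top,\qquad y\sim N(0,\Gamma'),\qquad\Gamma'=\frac{\beta^2}tC^{-1/2}\Gamma C^{-1/2},\]
where $N\in\R^{r\times t}$ and $z\in\R^t$ are standard Gaussian. By \eqref{eq:noise}, the $j$-th eigenvalue of $\Gamma'$ is at most $(80\log n/t)\min(1,\beta^2\gamma_j)$. So $\|\Gamma'\|_F^2=O(1/(t\log^8n))$. Since $\E\,y^\top\Gamma'y=\|\Gamma'\|_F^2$, there is $\kappa=O(1/(t\log^7n))$ for which the event
\[\mathcal E=\{y^\top\Gamma'y\le\kappa,\ \|z\|^2\le2t\}\]
fails with probability at most $n^{-3}$.

Let $f_\lambda$ be the density, relative to the law of $N$, of the law of $N+\sqrt\lambda\,yz^\top$ restricted to $\mathcal E$. Let $(y',z')$ be an independent copy of $(y,z)$, with event $\mathcal E'$. In $L^2$ of the law of $N$,
\[\ip{f_\lambda}{f_{\lambda'}}=\E\big[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}e^{\sqrt{\lambda\lambda'}\ip y{y'}\ip z{z'}}\big]=\sum_{j\ge0}a_j(\lambda\lambda')^j,\qquad a_j=\frac{\E\big[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}(\ip y{y'}\ip z{z'})^{2j}\big]}{(2j)!}.\]
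The odd terms vanish because $\mathcal E$ is invariant under $z\mapsto-z$. Dropping $\mathbf 1_{\mathcal E'}$ and integrating over $y'$ and $z'$ gives
\[a_j\le\frac{((2j-1)!!)^2}{(2j)!}(2t\kappa)^j\le(2t\kappa)^j.\]
As $L=O(\log^3n)$, we have $2t\kappa L^2\le1/2$. This also justifies the expansion. By Lemma~\ref{lem:mom},
\[\big\|\E_{\nu_{\rm yes}}f_\lambda-\E_{\nu_{\rm no}}f_\lambda\big\|_2^2=\sum_{j>q}a_j\big(\E_{\nu_{\rm yes}}\lambda^j-\E_{\nu_{\rm no}}\lambda^j\big)^2\le2^{-q}\le n^{-6}.\]
Each hybrid step thus costs $O(n^{-3})$ in total variation distance, and there are at most $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vollb}]
Suppose the algorithm uses $s$ bits. Apply Corollary~\ref{cor:rows} with $c=4$, with $k$ columns and $h$ appended rows. It gives a left sketch with at most $s/(h\log n)\le2s/k$ rows. Divide the simulated estimate by $|\det M|$. By Lemma~\ref{lem:gap}, the result identifies the case from $SB$ with probability at least $2/3-o(1)$ in each case. The sketch is independent of $B$, so Lemma~\ref{lem:ind} forces
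\[\frac{2s}k>\frac{\max(t,n/\beta^2)}{100\log^{10}n}.\qedhere\]
\end{proof}

\end{document}
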